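# Symmetric cell-centred methods for elasticity on rough quadrilateral grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multipoint stress mixed finite element method MSMFE-1 reduces planar elasticity to a symmetric positive definite system with one displacement vector per cell. Its stability was proved on smooth grids, and its convergence on $h^2$-parallelogram grids. We prove stability without grid smoothness, except for a condition on boundedly many cells at traction-free corners. We then determine the error up to $O(h)$, which gives a necessary and sufficient condition for convergence. Finally, we construct a symmetric positive definite, locally conservative, cell-centred scheme with the same interior stencil. It converges at the optimal order on all shape-regular convex quadrilateral grids, uniformly in the incompressible limit.

## 1. Introduction

### 1.1 Setting

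Let $\Omega\subset\mathbb R^2$ be a simply connected Lipschitz polygon. Its boundary is split into fixed finite unions of segments $\Gamma_D$ and $\Gamma_N$, with $|\Gamma_D|>0$. We consider
$$A\sigma=\varepsilon(u),\quad \operatorname{div}\sigma=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma_D,\qquad \sigma n=0\ \text{ on }\Gamma_N,$$
with rotation $\gamma=\operatorname{skw}\nabla u$. As in [1], $A$ is extended to a symmetric, bounded, uniformly positive definite operator on all matrices. We write $\|\cdot\|$ for the $L^2$ norm and $J$ for the rotation by $\pi/2$.

A *grid* is a conforming partition into convex quadrilaterals (cells) that resolves $\Gamma_D$. Its largest cell diameter is $h$. For a vertex $z$ of a cell $E$, the *corner triangle* $T_{E,z}$ is spanned by the two edges of $E$ at $z$. All grids are *shape-regular*: the angles of all corner triangles are at least a fixed $\vartheta>0$.

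Since $\Omega$ is simply connected, every cycle of edges has even length. We therefore colour the vertices black and white so that each edge has one endpoint of each colour. Put
$$d_E=(\text{midpoint of the white vertices of }E)-(\text{midpoint of the black vertices of }E).$$
This vector vanishes exactly for parallelograms. The $h^2$-parallelogram condition is $|d_E|\le Ch^2$.

Let $X_h$ be the row-wise Piola-mapped $BDM_1$ space with $\tau n=0$ on $\Gamma_N$. Let $V_h$ be the cellwise constant vectors and $W_h$ the continuous, mapped bilinear, skew matrices. The vertex quadrature rule is
$$(\tau,\chi)_Q=\tfrac12\sum_E\sum_{z\in E}|T_{E,z}|\;\tau|_E(z):\chi|_E(z).$$
MSMFE-1 [1] finds $(\sigma_h,u_h,\gamma_h)\in X_h\times V_h\times W_h$ such that, for all $(\tau,v,\xi)$ in the same space,
$$
\begin{aligned}
(A\sigma_h+\gamma_h,\tau)_Q+(u_h,\operatorname{div}\tau)&=\langle P_0g,\tau n\rangle_{\Gamma_D},\\
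(\operatorname{div}\sigma_h,v)=(f,v),\qquad (\sigma_h,\xi)_Q&=0 .
\end{aligned}\tag{1}
$$
Here $P_0$ takes edge means. Local elimination leaves a symmetric displacement system in which only cells sharing a vertex are coupled. The method is stable if
$$\sup_{\tau\in X_h}\frac{(\operatorname{div}\tau,v)+(\tau,\xi)_Q}{\|\tau\|_{\operatorname{div}}}\ \ge\ c\,(\|v\|+\|\xi\|)\qquad\text{for all }(v,\xi)\in V_h\times W_h. \tag{2}$$

### 1.2 Previous results

Ambartsumyan, Khattatov, Nordbotten and Yotov [1] prove (2) on quasi-uniform grids under two assumptions.

- **(M1)** Each cell has at most one edge on $\Gamma_N$.
- **(M2)** The size $h$ is small, and edges that continue each other in neighbouring cells differ by $O(h^2)$, unless both cells are parallelograms.

If the cells are also $h^2$-parallelograms, they obtain first-order convergence and second-order superconvergence of the displacement. They note that (M2) may fail even for uniform refinements of a fixed grid.

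Yazici and Yotov [2] treat distorted quadrilaterals by using a non-symmetric vertex rule. Rules of this type lose the symmetry of the matrix, and they can lose coercivity under strong distortion [3, 4]. Convergence of the multipoint stress finite volume methods [5, 6] is conditional on local coercivity assumptions involving the grid and the material. Related schemes include the control volume method of Fu and Zhao [7] and the cell-centred method of Ong et al. [8], which is built on a triangulated dual mesh.

### 1.3 New results

Constants in $\lesssim$ depend on $\Omega$, $\Gamma_D$, $\vartheta$ and the coefficient bounds. Theorems 1 and 2 concern the unchanged method (1). In these two theorems the grids are quasi-uniform, as in [1], and constants may depend on the quasi-uniformity ratio.

**Theorem 1 (stability).** *There is a constant $K_0$, independent of $h$, such that (2) holds uniformly on all grids satisfying (M1) and the following conditions.*

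- **(D)** *Some vertex belongs to two Dirichlet edges.*
- **(C)** *If two traction-free sides meet at a corner $P$ of $\Omega$, then $|d_E|\le h/K_0$ for the cells within distance $K_0h$ of $P$.*

*For $h\ge h_1>0$, condition (C) can be dropped, with a constant depending on $h_1$.*

Condition (D) is automatic for small $h$. For the Dirichlet problem, all three conditions hold on every grid. Assumption (M2) implies (C), as shown at the end of Section 3, so Theorem 1 contains the stability theorem of [1]. The $h^2$-parallelogram condition also implies (C) for small $h$. Since [1] uses (M2) only through (2), both convergence theorems of [1] hold with (D) in place of (M2).

For cell values $v=(v_E)$, put
$$|v|_*^2=\sum_{\text{interior edges }E\cap E'}|v_E-v_{E'}|^2+\sum_{\text{Dirichlet edges }e\subset\partial E}|v_E|^2 .$$
Let $(\nabla u)_E$ be the mean of $\nabla u$ on $E$, and define
$$\eta_h=\big|\big((\nabla u)_E\,d_E\big)_E\big|_* .$$

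**Theorem 2 (two-sided error bound).** *Assume the hypotheses of Theorem 1. Let $A$ be uniformly Lipschitz on each cell, and let $U=\|\sigma\|_1+\|\gamma\|_1<\infty$. Then*
$$\|\sigma-\sigma_h\|+\|\gamma-\gamma_h\|+\|u-u_h\|\lesssim\eta_h+hU,\qquad 
\eta_h\lesssim\|\sigma-\sigma_h\|+\|\gamma-\gamma_h\|+hU .$$

Thus $(\sigma_h,\gamma_h)$ converges if and only if $\eta_h\to0$. It converges with first order if and only if $\eta_h=O(h)$.

For example, take the Dirichlet problem on the unit square, with constant $A$ and affine $u$ such that $\partial_1u\ne0$. Start from the uniform $n\times n$ grid, with $4\mid n$, and shift some vertices $(i/n,j/n)$ by $(1/(4n),0)$.

- If we shift those with $i$ and $j$ both odd, then $d_E$ is the same in all cells. The error has exact order $h^{1/2}$, although no cell approaches a parallelogram.
- If we shift those with $i\equiv j\equiv2\pmod 4$, then $\eta_h\simeq1$. The method is stable but does not converge.

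General grids therefore require a different scheme. To allow material interfaces, partition $\Omega$ into fixed Lipschitz polygons $\Omega_j$ resolved by the grid; a single $\Omega_j=\Omega$ is allowed. Assume that no cell has two opposite vertices that are both re-entrant corners of its subdomain. This is automatic once $h$ is smaller than the distances between corners.

Write $\|\cdot\|_{k,*}$ for the $H^k$ norm broken over the $\Omega_j$. Write the stiffness as
$$\mathbb C\varepsilon=A^{-1}\varepsilon=\mathbb C_0(x)\varepsilon+\lambda(\operatorname{tr}\varepsilon)\,\mathrm{Id},\qquad 2\mu|\varepsilon|^2\le \mathbb C_0\varepsilon:\varepsilon\le\mu_1|\varepsilon|^2,$$
with constants $\mu,\mu_1>0$ and $\lambda\ge0$.

**Theorem 3 (a symmetric scheme for all shape-regular grids).** *The scheme of Section 5 has the following properties. They require neither quasi-uniformity nor any of (M1), (M2), (C), (D). The constants may depend on the $\Omega_j$, but not on $\lambda$.*

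1. *Local elimination reduces the scheme to a symmetric positive definite system with one displacement vector per cell. Except next to $\Gamma_N$ and the interfaces, only cells sharing a vertex are coupled.*
2. *The stress $\sigma_h$ belongs to $H(\operatorname{div})$, satisfies $\sigma_hn=0$ on $\Gamma_N$, and obeys $\int_{\partial E}\sigma_hn=\int_Ef$ on every cell.*
3. *With $U_*=\|u\|_{2,*}+\|\sigma\|_{1,*}$,*
$$\|\sigma-\sigma_h\|+\|\gamma-\gamma_h\|+\|\nabla_h(u-u_h)\|+\|u-u_h\|\lesssim hU_*,\qquad \|\operatorname{div}(\sigma-\sigma_h)\|\lesssim h\|f\|_{1,*}.$$
4. *Suppose that $\mathbb C_0$ is uniformly Lipschitz on each cell, and that solutions with $g=0$ satisfy $U_*\le C_{\rm reg}\|f\|$ for all $f\in L^2$. Then*
$$\|u-u_h\|\lesssim (1+C_{\rm reg})\,h^2\,(U_*+\|f\|_{1,*}).$$

For a one-material Dirichlet problem on a logically rectangular grid, this is a nine-point scheme. It has no parameter to tune and needs no dual mesh. To my knowledge, no earlier scheme with this stencil has been proved symmetric, coercive and convergent on all shape-regular convex quadrilateral grids. I do not know whether (C) is necessary in Theorem 1.

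All three results come from one observation: (1) consists of two coupled Crouzeix–Raviart discretizations. This is in the spirit of the classical equivalence between mixed and nonconforming methods [9, 10] and of the hybrid formulation in [5].

## 2. Two Crouzeix–Raviart spaces

The corner triangles at black vertices form a triangulation $\mathcal T^b$ of $\Omega$. Those at white vertices form a second triangulation $\mathcal T^w$.

For $c\in\{b,w\}$, let $CR^c_g$ consist of the piecewise affine vector fields on $\mathcal T^c$ that are continuous at side midpoints and equal $P_0g$ at Dirichlet midpoints [11]. Such a field has one value at the midpoint $x_e$ of each grid edge $e$. It also has one *cell value* $v_E$, at the midpoint of the diagonal that cuts $E$.

We use three standard facts [11, 12]. Here $\Pi$ takes means over triangles, and $H^1_D$ denotes the $H^1$ fields vanishing on $\Gamma_D$.

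- **(F1)** The interpolant $I^c$ defined by side means satisfies $\nabla_hI^cu=\Pi\nabla u$ and $\|u-I^cu\|_T+h_T\|\nabla(u-I^cu)\|_T\lesssim h_T^2|u|_{2,T}$.
- **(F2)** For $v\in CR_0^c$, we have $\|v\|\lesssim\|\nabla_hv\|$.
- **(F3)** Let $\tau\in H(\operatorname{div})$ be $H^1$ on each triangle, with $\tau n=0$ on $\Gamma_N$. Then $\mathcal N(\tau,v):=(\tau,\nabla_hv)+(\operatorname{div}\tau,v)$ vanishes for $v\in H^1_D$. For $v\in CR^c_0+H^1_D$ it satisfies $|\mathcal N(\tau,v)|\lesssim h\|\nabla_h\tau\|\,\|\nabla_hv\|$.

A *corner tensor* assigns a matrix to each corner triangle of either colour. The form $(\cdot,\cdot)_Q$ is an inner product on corner tensors, with norm $\|\cdot\|_Q$. Taking vertex values embeds $X_h$ and $W_h$ in this space. On both, $\|\cdot\|_Q\simeq\|\cdot\|$ cell by cell [1, Lemma 2.1].

The $BDM_1$ degrees of freedom are the normal components at the ends of each edge. Hence $X_h$ consists exactly of the corner tensors whose normal components agree across interior edges at each vertex and vanish on $\Gamma_N$.

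Let $\mathbf V_g$ be the set of pairs $\mathbf v=(v^b,v^w)\in CR_g^b\times CR_g^w$ with the same cell values, and denote these values by $v\in V_h$. The two gradients form a corner tensor $\nabla\mathbf v$. If $z$ has colour $c$ and $T=T_{E,z}$, then
$$|T|\,\nabla v^c|_T=\sum_{e\subset\partial E,\ e\ni z}|e|\,(v^c(x_e)-v_E)\otimes n_{E,e}.$$
Since $\tau n$ is affine on each edge, summation gives
$$(\tau,\nabla\mathbf v)_Q=\langle P_0g,\tau n\rangle_{\Gamma_D}-(v,\operatorname{div}\tau)\qquad(\tau\in X_h,\ \mathbf v\in\mathbf V_g).\tag{3}$$
The values $v^b(x_e)$ and $v^w(x_e)$ test the normal conditions at the black and white ends of $e$, respectively. So the orthogonal complement of $X_h$ among corner tensors is
$$X_h^\perp=\{\nabla\mathbf v:\ \mathbf v\in\mathbf V_0,\ v=0\}.\tag{4}$$
By (3) and (4), the first equation of (1) says that some $\mathbf u_h\in\mathbf V_g$ with cell values $u_h$ satisfies
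$$A\sigma_h+\gamma_h=\nabla\mathbf u_h\quad\text{as corner tensors.}\tag{5}$$

## 3. Proof of Theorem 1

**Proposition 4.** *Under the hypotheses of Theorem 1,*
$$\|\nabla\mathbf v\|_Q+\|\xi\|_Q\lesssim\|\nabla\mathbf v-\xi\|_Q\qquad(\mathbf v\in\mathbf V_0,\ \xi\in W_h).\tag{6}$$

We first deduce (2). Given $(v,\xi)$, choose $\mathbf v\in\mathbf V_0$ with cell values $v$ that minimizes $\|\nabla\mathbf v-\xi\|_Q$. By (4), $\tau=\xi-\nabla\mathbf v$ lies in $X_h$. By (3), (6) and (F2),
$$(\operatorname{div}\tau,v)+(\tau,\xi)_Q=\|\tau\|_Q^2,\qquad \|\tau\|_Q\gtrsim\|v\|+\|\xi\| .$$
This is (2) with $\|\tau\|$ in the denominator.

By duality there is then $\tau'\in X_h$ with $\|\tau'\|\lesssim\|v\|+\|\xi\|$ such that
$$(\operatorname{div}\tau',v')+(\tau',\xi')_Q=(v,v')+(\xi,\xi')\qquad\text{for all }(v',\xi')\in V_h\times W_h.$$
On each cell, $\operatorname{div}\tau'$ has mean $v_E$ and is a constant divided by the Jacobian. Thus $\|\operatorname{div}\tau'\|\lesssim\|v\|$, which proves (2).

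**Proof of Proposition 4.** Write $\xi(z)=\omega_zJ$. Let $\omega$ be the function equal to $\omega_z$ on each black triangle $T_{E,z}$. Let $r$ be the cellwise constant function
$$r_E=\sum_{z\in E}\big|\nabla\mathbf v|_{T_{E,z}}-\omega_zJ\big| .$$
Extend $\omega$ and $r$ by zero. We have $\|r\|\simeq\|\nabla\mathbf v-\xi\|_Q$, so it suffices to prove $\|\xi\|_Q\lesssim\|r\|$.

On a rough grid, a small residual does not force neighbouring rotations to be equal. It does force them to have the same sign or to be small, and this will suffice.

*Step 1: local relations.* Let $e=zy$ be an interior edge, with unit normal $n$ pointing from $E$ to $E'$. Compute $v_{E'}-v_E$ through $x_e$ in the two corner triangles at $z$. This gives
$$Jn\cdot(v_{E'}-v_E)=a_z\omega_z+O\big(h(r_E+r_{E'})\big).$$
Here $a_z\simeq h$ is the sum of the distances from the line through $e$ to the two diagonal midpoints involved.

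The same formula holds at $y$, with the same left side, and $|a_z-a_y|\le|d_E|+|d_{E'}|$. For a Dirichlet edge, omit all terms involving $E'$. Thus every non-Neumann edge satisfies
$$|\omega_z-t\,\omega_y|\lesssim r_E+r_{E'},\qquad 0<t\simeq1,\qquad |t-1|\lesssim(|d_E|+|d_{E'}|)/h.\tag{7}$$

If two Dirichlet edges $e,e'$ meet at $z$, summing around $z$ gives
$$0=\omega_zJ(x_e-x_{e'})+O\Big(h\sum_{E\ni z}r_E\Big).$$
Since $|x_e-x_{e'}|\gtrsim h$, it follows that
$$|\omega_z|\lesssim\sum_{E\ni z}r_E.\tag{8}$$

By (M1), any Neumann edge can be bypassed along the other three edges of its cell. If $h\ge h_1$, the number of cells is bounded, so (D), (7) and (8) already prove (6). From now on $h$ is small. By (7), it suffices to prove $\|\omega\|\lesssim\|r\|$.

*Step 2: a compatibility estimate.* Let $\varphi\in C^2(\overline\Omega)^2$ vanish on $\Gamma_N$, and let $\varphi_I$ be its continuous piecewise affine interpolant on $\mathcal T^b$. By (F3), $(\nabla_hv^b,\operatorname{curl}\varphi_I)=0$. Also $J:\operatorname{curl}\varphi_I=\operatorname{div}\varphi_I$, where $\operatorname{curl}=(\partial_2,-\partial_1)$ acts row-wise. Hence
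$$|(\omega,\operatorname{div}\varphi)|\lesssim\int_\Omega\big(r\,\Phi_1+h|\omega|\,\Phi_2\big),\qquad \Phi_k|_T=\sup_T|\nabla^k\varphi|.\tag{9}$$

*Step 3: absence of cancellation.* Let $H=Kh$, where $K\ge1$ will be chosen later and $H$ is small. For the rest of this proof, constants are independent of $K$ unless written $C_K$. The letter $L$ denotes such a constant, which may grow from line to line. Define
$$m(x)=H^{-2}\!\int_{B(x,H)}|\omega|,\qquad \mathcal Mq(x)=H^{-2}\!\int_{B(x,LH)}q,\qquad R=(\mathcal Mr^2)^{1/2},$$
and put $Y=\|m\|_{L^2(\mathbb R^2)}$. The operator $\mathcal M$ is symmetric and bounded on $L^2$. Covering $B(0,L)$ by unit balls gives $\|\mathcal M|\omega|\|\lesssim Y$. Moreover, $\|R\|\lesssim\|r\|$ and $\|\omega\|\lesssim K^2Y$.

We claim that, if $0\le\chi\lesssim1$ is supported in $B(x,LH)$, then
$$\int|\omega|\chi\le\Big|\int\omega\chi\Big|+C_KH^2R(x).\tag{10}$$
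This is trivial if $\omega$ has one sign on the ball. Otherwise, note that any two vertices of cells meeting the ball are joined by a path of $O(K^2)$ non-Neumann edges lying within distance $O(H)$ of $x$. A path joining values of opposite signs contains an edge with $\omega_z\omega_y\le0$. Since $t>0$, (7) bounds both of these values by the residual. Propagating with (7) gives $|\omega|\le C_KR(x)$ on the ball, which proves (10).

*Step 4: the interior.* Glue a small fixed triangle to the outside of $\Omega$ along a segment of $\Gamma_D$, obtaining a Lipschitz polygon $\widetilde\Omega$. Move its sides inwards by $2H$ to obtain $\widetilde\Omega_H$.

The latter is the image of $\widetilde\Omega$ under a piecewise affine map with gradient $\mathrm{Id}+O(H)$. By a change of variables, Nečas' inequality [13] therefore holds uniformly for small $H$:
$$\inf_{c\in\mathbb R}\|q-c\|_{\widetilde\Omega_H}\lesssim\sup_{\psi\in H_0^1(\widetilde\Omega_H)^2}\frac{(q,\operatorname{div}\psi)}{\|\nabla\psi\|}.$$

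Fix a smooth even function $\varrho\ge0$, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Set $\varrho_H=H^{-2}\varrho(\cdot/H)$ and $q=\varrho_H*\omega$. For $\psi$ as above, $\varphi=\varrho_H*\psi$ vanishes on $\Gamma_N$, and
$$\Phi_1+H\Phi_2\lesssim\mathcal M|\nabla\psi|.$$
By (9),
$$|(q,\operatorname{div}\psi)|=|(\omega,\operatorname{div}\varphi)|\lesssim(\|r\|+Y/K)\,\|\nabla\psi\|.$$
The function $q$ vanishes on a fixed disc in the glued triangle. Hence $\|q\|_{\widetilde\Omega_H}\lesssim\|r\|+Y/K$.

For a fixed $L_1\ge1$, the set $G=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge L_1H\}$ lies in $\widetilde\Omega_H$. By (10), $m\le|q|+C_KR$. Therefore
$$\|m\mathbf 1_G\|\lesssim Y/K+C_K\|r\|.\tag{11}$$
We also record a consequence of Fubini's theorem. If $Z\subset B(x,LH)$ and the $H$-neighbourhood of $Z$ lies in $G$, then
$$H^{-2}\int_Z|\omega|\lesssim\mathcal M(m\mathbf 1_G)(x).\tag{12}$$

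*Step 5: the boundary layer.* We show that every $x$ within distance $L_1H$ of $\partial\Omega$ satisfies
$$m(x)\lesssim\mathcal M(m\mathbf 1_G)(x)+K^{-1}\mathcal M|\omega|(x)+C_KR(x).\tag{13}$$

First suppose that $x$ is at distance at least $L_2H$ from all corners, where $L_2$ is fixed and large. Choose local coordinates $(s_1,s_2)$ in which $\Omega$ is $\{s_2>0\}$ and $x$ has $s_1=0$. Take
$$\varphi=\big(0,\ H\,a(s_1/H)\,b(s_2/H)\big).$$
Here $a\ge0$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. The smooth function $b$ satisfies $b(s)=s$ on $[0,L_1+1]$ and vanishes beyond $L_1+2$.

Put $\chi=a(s_1/H)\mathbf 1_{\{0<s_2<(L_1+1)H\}}$. Then $H^2m(x)\le\int|\omega|\chi$. The function $\operatorname{div}\varphi-\chi$ is bounded and supported in a rectangle to which (12) applies. Also $\varphi$ vanishes on $\partial\Omega$, and $\Phi_1+H\Phi_2\lesssim\mathbf 1_{B(x,LH)}$. So (10), (9) and (12) give (13).

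Next suppose that $x$ is within $L_2H$ of a corner $P$. If $\Gamma_D$ reaches $P$, then a vertex within distance $h$ of $P$ satisfies (8). Propagation gives $m(x)\le C_KR(x)$.

Otherwise (C) applies. Choose a disc $Z$ of radius $H$ as in (12), and take $K_0$ to be a large multiple of $K^2$. Along the paths of Step 3, each factor in (7) is then $1+O(1/K_0)$, so all partial products are at most $2$. Thus
$$|\omega(x')|\le2|\omega(x'')|+C_KR(x)\qquad(x'\in B(x,H),\ x''\in Z).$$
Averaging and using (12) gives (13).

*Step 6: conclusion.* By (11) and (13),
$$Y\le CY/K+C_K\|r\|,$$
with $C$ independent of $K$. Choose $K=2C$. This fixes $K_0$ and the threshold for small $h$, and gives $\|\omega\|\lesssim\|r\|$. ∎

**Remark: (M2) implies (C).** Consider a row of $n$ cells joined along opposite edges, with transversal edge vectors $t_0,\dots,t_n$. We have $t_1-t_0=\pm2d_E$ for the first cell. By (M2), the second differences of the $t_i$ are $O(h^2)$. Since $|t_i|\le h$, it follows that $|d_E|\lesssim h/n+nh^2$.

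Take $n\simeq h^{-1/2}$. Every cell is $O(n)$ steps from the start of such a row, and $|d_E|$ changes by $O(h^2)$ per step. Hence $|d_E|\lesssim h^{3/2}$ for all cells, which gives (C) for small $h$.

## 4. Proof of Theorem 2

Since $\nabla u=A\sigma+\gamma$, we have $\sum_E\|\nabla u\|_{1,E}^2\lesssim U^2$. Let $\delta_E=(I^bu)_E-(I^wu)_E$. For affine $u$ this equals $\nabla u\,d_E$. The Bramble–Hilbert lemma gives $|\delta_E-(\nabla u)_Ed_E|\lesssim h|u|_{2,E}$, and so
$$\big|\,|\delta|_*-\eta_h\big|\lesssim hU.$$

Let $\bar\sigma$ be the cellwise mean of $\sigma$, and let $\gamma_I\in W_h$ be a Clément interpolant of $\gamma$. Put
$$\tau=\sigma_h-\bar\sigma,\qquad \xi=\gamma_h-\gamma_I,\qquad \mathbf Iu=(I^bu,I^wu).$$
The local stress spaces contain the constants. Hence $\|\tau\|_Q+\|\xi\|_Q$ and $\|\sigma-\sigma_h\|+\|\gamma-\gamma_h\|$ bound each other, up to constant factors and terms $O(hU)$. By (5) and (F1),
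$$\|\nabla(\mathbf u_h-\mathbf Iu)-A\tau-\xi\|_Q=\|A\bar\sigma+\gamma_I-\nabla\mathbf Iu\|_Q\lesssim hU.\tag{14}$$

*Lower bound.* The fields $u_h^w-I^wu$ and $u_h^b-I^bu$ have zero Dirichlet data, and their cell values differ by $\delta$. The cell values of any $v\in CR_0^c$ satisfy $|v|_*\lesssim\|\nabla_hv\|$. So (14) gives
$$|\delta|_*\lesssim\|\tau\|_Q+\|\xi\|_Q+hU.$$

*Upper bound.* Define $\zeta\in CR_0^w$ with cell values $\delta_E$, giving each non-Dirichlet edge the value of one adjacent cell. Then $\|\nabla_h\zeta\|\lesssim|\delta|_*$, and
$$\mathbf e=\mathbf u_h-\mathbf Iu-(0,\zeta)$$
lies in $\mathbf V_0$. Put $B=\eta_h+hU$. By (14) and (6),
$$\|\nabla\mathbf e-\xi-A\tau\|_Q\lesssim B,\qquad \|\nabla\mathbf e\|_Q+\|\xi\|_Q\lesssim\|\tau\|_Q+B.\tag{15}$$

Since $\bar\sigma$ is symmetric, (1) gives $(\tau,\xi)_Q=0$. By (1) and (3), $(\sigma_h,\nabla\mathbf e)_Q=-(f,e)$, where $e$ denotes the cell values of $\mathbf e$. By (F3),
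$$(\bar\sigma,\nabla\mathbf e)_Q=-\tfrac12(f,e^b+e^w)+O\big(hU\|\nabla\mathbf e\|_Q\big).$$
As $\|e-e^c\|\lesssim h\|\nabla\mathbf e\|_Q$, we obtain $|(\tau,\nabla\mathbf e)_Q|\lesssim hU\|\nabla\mathbf e\|_Q$. Together with (15), this yields
$$\|\tau\|_Q^2\lesssim(A\tau,\tau)_Q\lesssim B\|\tau\|_Q+B^2 .$$
Thus $\|\tau\|_Q+\|\xi\|_Q+\|\nabla\mathbf e\|_Q\lesssim B$.

Finally, $u_h-e$ equals on each cell the mean of $u$ over a diagonal. Hence $\|u-u_h\|\lesssim h\|\nabla u\|+\|e\|\lesssim B$ by (F2). ∎

## 5. The new scheme

The term $\eta_h$ arises because (1) identifies values at two different diagonal midpoints. We therefore use only $\mathcal T^b$, and drop the superscript $b$.

A single Crouzeix–Raviart space does not satisfy a uniform Korn inequality. The usual remedy is a jump penalty [14, 15], but on the diagonals such a penalty would prevent local elimination. We replace it there by an indefinite form whose cross terms involve only cells sharing a vertex.

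### 5.1 Definition

Call a grid edge a *frame edge* if it lies on some $\partial\Omega_j$. The *star* of a black vertex is the set of triangles of $\mathcal T^b$ containing it.

Let $E$ have consecutive vertices $z,y,z',y'$, with $z$ and $z'$ black. Put $T=T_{E,z}$, $T'=T_{E,z'}$, $x_E=(y+y')/2$, and
$$e_1=zy,\qquad e_2=yz',\qquad e_3=z'y',\qquad e_4=y'z .$$
If $e_i$ is a frame edge, let $x_i=x_{e_i}$. Otherwise let $x_i=x_{E_i}$, where $E_i$ is the cell across $e_i$. Put $p_i=x_i-x_E$ and $\ell=\max_i|p_i|$. The segment from $x_E$ to $x_i$ reaches the line through $e_i$, so $|p_i|\simeq h_E$.

Choose $\alpha,\beta$ with $\alpha^2+\beta^2=1$ and $\alpha\,p_1\times p_2+\beta\,p_4\times p_3=0$. Then
$$S=\alpha\,p_1p_2^{\mathsf T}+\beta\,p_4p_3^{\mathsf T}$$
is symmetric. Changing the sign of $(\alpha,\beta)$ if necessary, we may assume that its spectral norm $|S|$ is an eigenvalue. Let $k$ be a corresponding unit eigenvector, and set
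$$\nu=Jk,\qquad \kappa_E=\frac{|S|}{\ell^2}\le\sqrt2,\qquad \theta_E=\frac{\mu\min(|T|,|T'|)}{6\ell^2}\simeq1 .$$

For a piecewise constant matrix field $F$ on $\mathcal T^b$, define
$$j=(F_T-F_{T'})^{\mathsf T}\nu,\qquad r_i=\nu\cdot[F]_{e_i}(x_i-x_{e_i}).$$
Here $[F]_{e_i}$ is the value outside $E$ minus the value inside, and $r_i=0$ on frame edges. Put
$$Q_E(F)=j\cdot Sj+2\alpha\,(r_1\,p_2\cdot j-r_2\,p_1\cdot j-r_1r_2)+2\beta\,(r_4\,p_3\cdot j-r_3\,p_4\cdot j-r_3r_4).$$
Let $s(\cdot,\cdot)$ be the symmetric bilinear form with
$$s(F,F)=\mu\sum_{e\not\subset\Gamma_N}\big|[F]_e\,t_e\big|^2+\sum_E\theta_E\Big(\kappa_EQ_E(F)+6\sum_{i=1}^4r_i^2\Big).$$
The first sum runs over grid edges only, not diagonals. The vector $t_e$ joins the endpoints of $e$, and $[F]_e$ means the trace of $F$ on Dirichlet edges.

Let $\Delta_eg$ be the increment of $g$ along $t_e$, and put
$$s_g(F,F')=s(F,F')-\mu\sum_{e\subset\Gamma_D}\Delta_eg\cdot F't_e.$$

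**The scheme** is to find $u_h\in CR_g$ such that
$$(\mathbb C\varepsilon_h(u_h),\varepsilon_h(v))+s_g(\nabla_hu_h,\nabla_hv)=-(\Pi f,v)\qquad\text{for all }v\in CR_0.\tag{16}$$
Let $a_h$ be the symmetric bilinear form obtained from the left side when $g=0$.

Define the piecewise constant field $\Sigma_h$ by
$$(\Sigma_h,F)=(\mathbb C\varepsilon_h(u_h),F)+s_g(\nabla_hu_h,F)\qquad\text{for all piecewise constant }F.$$
This is a local formula. With $c_T$ the centroid of $T$, set
$$\sigma_h|_T=\Sigma_h+\tfrac12\,\Pi f\otimes(x-c_T),\qquad \gamma_h=\operatorname{skw}\nabla_hu_h .$$
The stress recovery follows Marini [10].

### 5.2 Elimination and conservation

We prove parts 1 and 2 of Theorem 3, using the positive definiteness of $a_h$ shown in Section 6.

Take $F=\nabla_hv$, and put
$$w=F_T^{\mathsf T}\nu,\qquad w'=F_{T'}^{\mathsf T}\nu,\qquad D_i=\nu\cdot(v(x_i)-v_E).$$
Continuity at edge midpoints gives
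$$D_i=w\cdot p_i+r_i\quad(i=1,4),\qquad D_i=w'\cdot p_i+r_i\quad(i=2,3).$$
The quantities $w,r_1,r_4$ depend only on the star of $z$. The quantities $w',r_2,r_3$ depend only on the star of $z'$. Since $j=w-w'$ and $S$ is symmetric, the terms of $Q_E$ that mix the two groups add up to
$$
\begin{aligned}
&-2\alpha(w\cdot p_1+r_1)(w'\cdot p_2+r_2)-2\beta(w\cdot p_4+r_4)(w'\cdot p_3+r_3)\\
&\qquad=-2\alpha D_1D_2-2\beta D_3D_4 .
\end{aligned}\tag{17}
$$
Every other term of $a_h(v,v)$ involves a single star. The product $D_1D_2$ involves only values on frame edges and values of cells containing $y$. The same holds for $D_3D_4$ and $y'$.

Each grid edge has exactly one black endpoint. If all frame edges are Dirichlet edges, the matrix for the edge unknowns is therefore block diagonal, with one positive definite block per black vertex. Eliminating a block couples only cells containing that vertex. The Schur complement is symmetric positive definite and couples only cells sharing a vertex.

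In general, (17) couples two edge unknowns only when a cell has two frame edges at a white vertex. That vertex is then a corner of a subdomain, so only boundedly many blocks merge. Otherwise, (17) couples an unknown on a frame edge of $E$ only to $E$ and one neighbour of $E$. The elimination thus remains local, and it widens the stencil only next to $\Gamma_N$ and the interfaces. This proves part 1.

On each triangle, $\operatorname{div}\sigma_h=\Pi f$ and $\sigma_hn$ is constant on each side. By (16),
$$\sum_T\int_{\partial T}\sigma_hn\cdot v=(\Sigma_h,\nabla_hv)+(\Pi f,v)=0\qquad(v\in CR_0).$$
Testing with basis functions shows that $\sigma_hn$ is continuous and vanishes on $\Gamma_N$. This proves part 2.

## 6. Coercivity of the new scheme

The coefficient $\kappa_E$ need not be bounded below on every cell. We show that it is bounded below on enough cells. Decrease $\vartheta$ so that all interior angles of the subdomains are at most $2\pi-2\vartheta$.

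Write $x_1=(y+y_1)/2$ and $x_4=(y'+y_4)/2$. Thus $y_1=z$ if $e_1$ is a frame edge, and otherwise $y_1$ is the other white vertex of $E_1$. The same applies to $y_4$. In all cases, $yy_1$ and $y'y_4$ are sides of $\mathcal T^b$.

Let $\psi$ be the angle at $y$ from $yy'$ to $yy_1$. Let $\psi'$ be the angle at $y'$ from $y'y$ to $y'y_4$. Both are measured through $T$, and we call them the *$z$-angles* of $E$. Define the two *$z'$-angles* in the same way. Call an angle *wide* if it exceeds $\pi-\vartheta$.

**Lemma 5.** *If neither $z$-angle of $E$ is wide, or neither $z'$-angle is wide, then $\kappa_E\gtrsim1$.*

*Proof.* By symmetry it suffices to treat $z$. Choose coordinates with $y=0$, $y'=(d,0)$, and $z$ above the axis. Then
$$y_1=a(\cos\psi,\sin\psi),\qquad y_4=y'+b(-\cos\psi',\sin\psi'),$$
where $a,b,d\simeq h_E$ and $\psi,\psi'\in[\vartheta,\pi-\vartheta]$. Since $2p_1=y_1-y'$ and $2p_4=y_4-y$,
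$$4\,p_4\times p_1=da\sin\psi+db\sin\psi'-ab\sin(\psi+\psi').$$

If $\psi+\psi'\ge\pi$, the right side is at least $da\sin\psi$. Otherwise the rays along $yy_1$ and $y'y_4$ meet. Sides of a triangulation do not cross, so the sine rule gives
$$a\sin(\psi+\psi')\le d\sin\psi'\qquad\text{or}\qquad b\sin(\psi+\psi')\le d\sin\psi .$$
In every case,
$$4\,p_4\times p_1\ge d\min(a\sin\psi,\,b\sin\psi')\gtrsim h_E^2.$$

Multiplying $S$ on the left by $(Jp_4)^{\mathsf T}$ and by $(Jp_1)^{\mathsf T}$ gives
$$|S||p_4|\ge|\alpha|\,|p_4\times p_1|\,|p_2|,\qquad |S||p_1|\ge|\beta|\,|p_4\times p_1|\,|p_3|.$$
Hence $|S|\gtrsim h_E^2$. ∎

Call a cell *good* if Lemma 5 applies to it.

**Lemma 6.** *Every cell that is not good has a white vertex $y$, interior to its subdomain, such that all cells around $y$ are good except possibly the two adjacent to one edge at $y$.*

*Proof.* There are three kinds of white vertex $y$.

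- Suppose $y$ is interior to a subdomain. The angles defined above correspond to the grid edges at $y$. There are at least three, each is at least $2\vartheta$, and their sum is $2\pi$. So at most one of them is wide.
- Suppose $y$ is a re-entrant corner of the subdomain of $E$. The two angles of $E$ at $y$ have sum at most $2\pi-2\vartheta$. So at most one of them is wide.
- Suppose $y$ is any other boundary point of that subdomain. The two angles of $E$ have sum at most $\pi$, and each is at least $\vartheta$. So neither is wide.

In particular, a cell has at most one wide angle at each white vertex. A cell that is not good has at least two wide angles, so it has one at each of its white vertices.

By assumption, one of these vertices is not a re-entrant corner. It is therefore of the first kind. The only wide angle there belongs to the two cells adjacent to one edge. All other cells around that vertex have no wide angle there, so they are good. ∎

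**Proposition 7.** *For $v\in CR_0$, we have $a_h(v,v)\gtrsim\|\nabla_hv\|^2$, uniformly in $\lambda$.*

*Proof.* Write $\nabla v|_T=\varepsilon_T+\omega_TJ$ and $|r|^2=\sum_ir_i^2$. The choice of $k$ and the Cauchy–Schwarz inequality give
$$Q_E\ge\kappa_E\ell^2\big((j\cdot k)^2-(j\cdot\nu)^2\big)-2\sqrt2\,\ell\,|j||r|-|r|^2 .$$
Multiply by $\kappa_E\le\sqrt2$ and use $2\sqrt2\,\kappa_E\ell|j||r|\le\frac12\kappa_E^2\ell^2|j|^2+4|r|^2$. This yields
$$\kappa_EQ_E+6|r|^2\ge\tfrac12\kappa_E^2\ell^2(j\cdot k)^2-3\ell^2(j\cdot\nu)^2 .$$
Now
$$j\cdot\nu=\nu\cdot(\varepsilon_T-\varepsilon_{T'})\nu,\qquad j\cdot k=\omega_T-\omega_{T'}+\nu\cdot(\varepsilon_T-\varepsilon_{T'})k .$$
The negative term therefore involves only strains. By the choice of $\theta_E$,
$$3\theta_E\ell^2(j\cdot\nu)^2\le\mu\|\varepsilon_h(v)\|_E^2.$$
Hence
$$a_h(v,v)\ge\mu\|\varepsilon_h(v)\|^2+\mu\sum_{e\not\subset\Gamma_N}\big|[\nabla_hv]_et_e\big|^2+\tfrac12\sum_E\theta_E\kappa_E^2\ell^2(j\cdot k)^2.\tag{18}$$

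The right side controls, by local terms, the rotation jumps $h_E^2|[\omega]|^2$ across all interior grid edges. By Lemma 5 it also controls them across the diagonals of good cells.

For a remaining diagonal, take $y$ from Lemma 6. Let $E,E'$ be the two exceptional cells and $e$ their common edge. Let $\epsilon^2$ be the sum of the terms in (18) that belong to the cells around $y$.

The two triangles adjacent to $e$ have rotations $\omega'+O(\epsilon/h_E)$ for some $\omega'$. All other triangles around $y$ form a chain joined across grid edges and good diagonals. Their rotations are therefore $\omega''+O(\epsilon/h_E)$ for some $\omega''$.

Compute $v_E-v_{E'}$ through side midpoints in both directions around $y$:
$$\omega'J(x_E-x_{E'})+O(\epsilon)=v_E-v_{E'}=\omega''J(x_E-x_{E'})+O(\epsilon).$$
Since $|x_E-x_{E'}|\gtrsim h_E$, we get $h_E|\omega'-\omega''|\lesssim\epsilon$. This controls the remaining rotation jumps.

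Summing over patches of bounded overlap gives
$$\sum_{e}\big|[\nabla_hv]_et_e\big|^2\lesssim a_h(v,v),$$
where $e$ now runs over all interior and Dirichlet sides of $\mathcal T^b$, including the diagonals. At the endpoints of such a side, the jump of $v$ is $\pm\frac12[\nabla_hv]_et_e$.

As in [15], define a continuous piecewise affine field $\tilde v\in H_D^1$ by averaging the values of $v$ at each vertex, and using zero on $\overline{\Gamma_D}$. Then $\|\nabla_h(v-\tilde v)\|^2\lesssim a_h(v,v)$. Korn's inequality for $\tilde v$ and (18) complete the proof. ∎

## 7. Error estimates for the new scheme

**Proof of Theorem 3, part 3.** Define
$$|F|_{g}^2=\sum_{\text{interior grid edges}}\big|[F]_et_e\big|^2+\sum_{e\subset\Gamma_D}|Ft_e-\Delta_eg|^2+\sum_{\text{diagonals and non-frame edges}}|e|^2\,\big|[F]_e\big|^2,$$
and write $|F|_0$ for the case $g=0$. The definition of $s_g$ gives
$$|s_g(F,F')|\lesssim|F|_g\,|F'|_0,\qquad |F'|_0\lesssim\|F'\|.$$

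For a side $e$ of $T$, the Bramble–Hilbert lemma gives $|(\Pi\nabla u)_Tt_e-\Delta_eu|\lesssim h_T|u|_{2,T}$. The increment $\Delta_eu$ is the same on both sides of an interface. Full jumps occur in $|\cdot|_g$ only inside subdomains, where $u\in H^2$. Therefore
$$|\Pi\nabla u|_g\lesssim h\|u\|_{2,*}.\tag{19}$$

For $v\in CR_0$, consider the residual
$$\rho_u(v)=(\mathbb C\varepsilon_h(Iu),\varepsilon_h(v))+s_g(\nabla_hIu,\nabla_hv)+(f,v).$$
By (F1), $\lambda(\operatorname{div}_h(u-Iu),\operatorname{div}_hv)=0$. Consequently
$$\rho_u(v)=\mathcal N(\sigma,v)-(\mathbb C_0\varepsilon_h(u-Iu),\varepsilon_h(v))+s_g(\Pi\nabla u,\nabla_hv).\tag{20}$$
By (F1), (F3) and (19), $|\rho_u(v)|\lesssim hU_*\|\nabla_hv\|$, independently of $\lambda$.

The error $e_h=u_h-Iu\in CR_0$ satisfies
$$a_h(e_h,v)=(f-\Pi f,v)-\rho_u(v),\qquad\text{so}\qquad |a_h(e_h,v)|\lesssim hU_*\|\nabla_hv\|.\tag{21}$$
Proposition 7 gives $\|\nabla_he_h\|\lesssim hU_*$. With (F1) and (F2), this proves the bounds for the displacement, its gradient and the rotation.

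For the stress, choose $w\in H_D^1$ with $\operatorname{div}w=\operatorname{div}_he_h$ and $\|w\|_1\lesssim\|\operatorname{div}_he_h\|$ [13]. When $\Gamma_N$ is empty this is possible because $\int_\Omega\operatorname{div}_he_h=0$. Taking $v=Iw$ in (21) gives
$$\lambda\|\operatorname{div}_he_h\|\lesssim hU_*.$$
For piecewise constant $F$,
$$(\Sigma_h-\Pi\sigma,F)=(\mathbb C_0\varepsilon_h(u_h-u),F)+\lambda(\operatorname{div}_he_h,\operatorname{tr}F)+s(\nabla_he_h,F)+s_g(\Pi\nabla u,F).$$
Each term on the right is $O(hU_*\|F\|)$. Also $\|\sigma_h-\Sigma_h\|\lesssim h\|f\|$ and $\|\sigma-\Pi\sigma\|\lesssim hU_*$. Hence $\|\sigma-\sigma_h\|\lesssim hU_*$. The divergence bound follows from $\operatorname{div}\sigma_h=\Pi f$. ∎

**Proof of Theorem 3, part 4.** Let $\phi\in H_D^1$ solve the elasticity problem with load $e_h$ and homogeneous boundary data. Put
$$W=\|\phi\|_{2,*}+\|\mathbb C\varepsilon(\phi)\|_{1,*}\le C_{\rm reg}\|e_h\|.$$
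By the definition of the residual, $\rho_\phi(e_h)=a_h(I\phi,e_h)+\|e_h\|^2$. Symmetry of $a_h$ and (21) give
$$\|e_h\|^2=\rho_\phi(e_h)-(f-\Pi f,I\phi)+\rho_u(I\phi).$$
The first term is $O(h^2U_*W)$ by part 3. The second is $O(h^2\|f\|_{1,*}W)$.

For the third term use (20). Its three parts are each $O(h^2U_*W)$:

- We have $\mathcal N(\sigma,I\phi)=\mathcal N(\sigma,I\phi-\phi)$, so (F3) and (F1) apply.
- On each triangle, $\varepsilon_h(u-Iu)$ has mean zero and $\varepsilon_h(I\phi)$ is constant. So $\mathbb C_0$ may be replaced by $\mathbb C_0-\Pi\mathbb C_0=O(h)$.
- We have $|s_g(\Pi\nabla u,\Pi\nabla\phi)|\lesssim|\Pi\nabla u|_g\,|\Pi\nabla\phi|_0$, and (19) applies to both factors.

Thus $\|e_h\|\lesssim C_{\rm reg}h^2(U_*+\|f\|_{1,*})$, and (F1) completes the proof. ∎
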